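\documentclass{article}

\usepackage[totalheight=21.8 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theononumber}{Theorem}
\newtheorem*{conjmatzat}{Matzat's Conjecture}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{A short proof of Matzat's conjecture for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof that a one-variable function field over an algebraically closed field of characteristic zero has a free absolute differential Galois group. Embedding problems are solved by prescribing a few polar parts of a differential equation. The proof needs no patching, no specialization and no reduction to the rational function field.
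\end{abstract}

\section*{Introduction}

All linear differential equations over a differential field are governed by a single proalgebraic group, its absolute differential Galois group. For function fields of curves, Matzat predicted what this group is.

\begin{conjmatzat}
Suppose that $k$ is algebraically closed of characteristic zero, that $K/k$ is a function field in one variable and that $\delta\neq 0$ is a $k$-derivation of $K$. Then the absolute differential Galois group of $(K,\delta)$ is free, as a proalgebraic group, on a set with $|K|$ elements.
\end{conjmatzat}

For $K=k(x)$ and $k$ of infinite transcendence degree, this is due to Bachmayr, Harbater, Hartmann and Wibmer (\cite{BHHW21a} for countable $k$, \cite{BHHW21b} in general), and it rests on patching. Wibmer \cite{Wib23} passed from $k(x)$ to all function fields over such $k$ by proving a Nielsen--Schreier theorem for proalgebraic groups. Feng and Wibmer \cite{FW} then removed the hypothesis on $k$ with a specialization theorem for differential Galois groups, which also underlies the regular singular analog in \cite{BW26}. We give a proof that uses none of these results and treats all $k$ and $K$ at once.

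\begin{theononumber}[Theorem \ref{theo: main}]
Matzat's conjecture is true. In particular, it is true whenever $k$ has infinite transcendence degree over $\mathbb{Q}$.
\end{theononumber}

Let $\Gamma$ be the absolute differential Galois group of $K$. There are three steps.
\begin{enumerate}
\item Freeness follows once every morphism $\Gamma\to G/N$, with $G$ algebraic, lifts to $G$ in such a way that the image of a prescribed large subgroup of $\Gamma$ contains $N$.
\item Lifts exist, because homogeneous spaces under $\GL_n$ have points over $K$. The construction produces a whole affine space of differential equations over $K$, each of which gives a lift.
\item We pick an equation in this space with prescribed polar parts at finitely many new places. For commutative $N$, simple poles force the image to contain $N$. For semisimple $N$, two simple poles and one double pole do. Finite $N$ are handled by adding branch points instead.
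\end{enumerate}
Besides basic Picard--Vessiot theory and the theory of algebraic groups, we rely on two classical results: Springer's theorem on homogeneous spaces and the Riemann existence theorem.

Several ideas come from earlier work. Step (i) is a form of Wibmer's characterization of free proalgebraic groups \cite{Wib20}, for which we include a short proof. That $K$ has cohomological dimension one was exploited for differential embedding problems in \cite[Prop.~3.6]{BHHW18}. Splitting up the kernel goes back to Kovacic \cite{Kov69} (see also \cite{Obe03}), and our affine space generalizes the equivariant equations of \cite{MS02} and \cite{Har05}. Finite kernels are treated in the manner of Douady \cite{Dou64}.

The closest precedent for (iii) is the work of Cook, Mitschi and Singer on the inverse problem \cite[Sections 2 and 3]{CMS05}. They prescribe polar parts by approximation, they use the same two simple poles, and for $\operatorname{SL}_2$ they use the same double pole. Their remaining local conditions force irreducibility in a minuscule representation, which restricts the Dynkin type. We only need to exclude parabolic subgroups, and a first-order computation does this in all types. The double pole is built from Kostant's cyclic element, as is the irregular singularity in \cite{FG09}. Our other observation is that local conditions imposed at new places solve embedding problems in the strong form required in (i).

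The first section contains the criterion for freeness, and the second verifies it for $\Gamma$. An appendix, on which nothing else depends, gives a short proof of the subgroup theorem of \cite{Wib23}.

\section{Free proalgebraic groups}

\subsection{Notation}

Except in the appendix, $k$ is an algebraically closed field of characteristic zero, and $\kappa=|k|$. We will use repeatedly that a union of fewer than $\kappa$ finite sets has fewer than $\kappa$ elements.

A \emph{proalgebraic group} is an affine group scheme over $k$. It is \emph{algebraic} if it is of finite type. These groups are reduced and quotient maps are surjective on $k$-points (\cite[Chapter III, \S3, Cor.~7.6]{DG70}). So identities between morphisms can be checked on $k$-points, and we write $g\in G$ for $g\in G(k)$. A closed normal subgroup $U$ of $G$ is \emph{coalgebraic} if $G/U$ is algebraic.

A map from a set $X$ to $G(k)$ \emph{converges to $1$} if each coalgebraic subgroup contains the images of all but finitely many $x\in X$. The \emph{free proalgebraic group on $X$} is the target of the universal map from $X$ that converges to $1$. It exists by \cite[Theorem 2.17]{Wib20}.

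\subsection{The lifting property}

\begin{defi}
Let $\Gamma$ be a proalgebraic group. We say that $\Gamma$ has \emph{rank at most $\kappa$} if the trivial subgroup is an intersection of at most $\kappa$ coalgebraic subgroups. A subgroup of $\Gamma$ is \emph{large} if it is an intersection of fewer than $\kappa$ coalgebraic subgroups.

The group $\Gamma$ has the \emph{lifting property} if, for every algebraic group $G$, closed normal subgroup $N\leq G$, morphism $\beta\colon\Gamma\to G/N$ and large subgroup $M\leq \Gamma$, there is a morphism $\phi\colon\Gamma\to G$ that lifts $\beta$ and satisfies $N\leq\phi(M)$.
\end{defi}

We do not require $\beta$ to be surjective. In constructing $\phi$, we may always replace $M$ by its intersection with a coalgebraic subgroup.

\begin{lemma}\label{lemma: free}
The free proalgebraic group on a set $X$ of cardinality $\kappa$ has rank at most $\kappa$ and has the lifting property.
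\end{lemma}
\begin{proof}
Every coalgebraic subgroup is the kernel of a morphism to some $\GL_n$. Such a morphism is determined by a map $X\to\GL_n(k)$ with finite support, and there are only $\kappa$ of those.

Let $G,N,\beta,M$ be given. As $k$ has characteristic zero, there are $n_1,\ldots,n_r\in N$ that generate a dense subgroup of $N$ (\cite[Lemma 5.13]{vdPS03}). Fewer than $\kappa$ elements of $X$ map outside $M\cap\ker(\beta)$, so we can choose distinct $x_1,\ldots,x_r\in X$ that map into it. Define $\phi$ by sending $x_i$ to $n_i$ and every other $x\in X$ to a preimage of $\beta(x)$, taken to be $1$ if $\beta(x)=1$.
\end{proof}

\begin{prop}\label{prop: criterion}
A proalgebraic group of rank at most $\kappa$ with the lifting property is free on a set of cardinality $\kappa$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma: free} it suffices to show that any two such groups $\Gamma_1,\Gamma_2$ are isomorphic. We go back and forth.

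Suppose that $M_j\leq\Gamma_j$ are large and that $\Gamma_1/M_1$ and $\Gamma_2/M_2$ have been identified with one group $Q$. Let $U\leq \Gamma_1$ be coalgebraic, set $G=\Gamma_1/U$ and let $N$ be the image of $M_1$ in $G$. Lift $\Gamma_2\to Q\to G/N$ to $\phi\colon\Gamma_2\to G$ with $N\leq\phi(M_2)$. Now both $\Gamma_1$ and $\Gamma_2$ map to $Q\times_{G/N}G$. Both maps are quotient maps, since their images surject onto $Q$ and contain $1\times N$. So the given identification lifts to an isomorphism
\[
\Gamma_1/(M_1\cap U)\simeq\Gamma_2/(M_2\cap\ker(\phi)).
\]
The same can be done for a coalgebraic subgroup of $\Gamma_2$.

For each $\Gamma_j$ choose at most $\kappa$ coalgebraic subgroups with trivial intersection, and arrange all of them in one list indexed by the ordinals less than $\kappa$. Start with $M_j=\Gamma_j$ and apply the above step to each member of the list in turn. At limit ordinals, intersect the previous $M_j$ and take the union of the isomorphisms between the Hopf algebras $k[\Gamma_1/M_1]$ and $k[\Gamma_2/M_2]$. Each step intersects $M_j$ with just one coalgebraic subgroup, so $M_j$ is large at every stage before $\kappa$. At stage $\kappa$ we have $M_1=1$ and $M_2=1$.
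\end{proof}

\section{Matzat's conjecture}

Let $K/k$ be a function field in one variable with a non-zero $k$-derivation $a\mapsto a'$. Its field of constants is $k$. It has $\kappa$ elements and $\kappa$ places.

\subsection{Differential Galois theory}

A \emph{Picard--Vessiot extension} for a family of equations $Y'=AY$, with $A$ a square matrix over $K$, is a differential field extension with constants $k$ that is generated by the entries of one fundamental (that is, invertible) solution matrix for each equation. It exists and is unique up to isomorphism. Let $\Kt$ be the Picard--Vessiot extension for all such equations. Its differential Galois group $\Gamma$ is the \emph{absolute differential Galois group} of $K$, and $\Gamma(k)$ is the group of differential automorphisms of $\Kt/K$. We recall the following facts (\cite[Chapter 1]{vdPS03}; for infinite families see the review in \cite{BHHW21a}).
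\begin{itemize}
\item Taking fixed fields is an inclusion-reversing bijection from the closed subgroups of $\Gamma$ to the intermediate differential fields of $\Kt/K$. The coalgebraic subgroups correspond to the Picard--Vessiot extensions for single equations. Those with finite quotient correspond to the finite Galois extensions of $K$, all of which occur.
\item If $Y\in\GL_n(\Kt)$ solves an equation over $K$, then $\gamma(Y)=Y\phi_Y(\gamma)$ defines a morphism $\phi_Y\colon\Gamma\to\GL_n$.
\item For coalgebraic $U\leq\Gamma$, the spectrum $P$ of the corresponding Picard--Vessiot ring is a right $\Gamma/U$-torsor over $K$. Its tautological point $q\in P(\Kt)$ satisfies $\gamma(q)=q\gamma$ for $\gamma\in\Gamma$.
\end{itemize}
There are only $\kappa$ equations, so $\Gamma$ has rank at most $\kappa$. We always equip $k((t))$ with the derivation $\frac{d}{dt}$.

\begin{lemma}\label{lemma: places}
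Let $L$ be the fixed field of a large subgroup of $\Gamma$. For infinitely many places $p$ of $K$, the completion $K_p$ is isomorphic to $k((t))$ as a valued differential field, and $K\to K_p$ extends to a differential embedding $L\to K_p$.
\end{lemma}
\begin{proof}
Fix $x\in K\smallsetminus k$. At all but finitely many $p$, the function $x-x(p)$ is a uniformizer and $x'$ is a unit. Integrating the power series $1/x'$ with respect to $x-x(p)$ then gives a uniformizer $t$ of $K_p$ with $t'=1$.

The field $L$ is the Picard--Vessiot extension for fewer than $\kappa$ equations, and their coefficients have fewer than $\kappa$ poles altogether. At any of the remaining places, each equation has a fundamental matrix over $k[[t]]$. These matrices generate a Picard--Vessiot extension of $K$ inside $K_p$, and it is isomorphic to $L$ by uniqueness.
\end{proof}

We will write differential equations on homogeneous spaces. Let $N$ be an algebraic group with Lie algebra $\n$, let $X=N/H$ for a closed subgroup $H$, and let $F$ be a differential field with constants $k$. A point $z\in X(F)$ has a derivative $z'$, namely the tangent vector $f\mapsto f(z)'$ at $z$. It vanishes if and only if $z\in X(k)$. Through the action of $N$, every $C\in\n\otimes F$ also gives a tangent vector $Cz$ at $z$, and all tangent vectors arise in this way. If $z'=Cz$ and $g\in N(F)$, then by the Leibniz rule
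\[
(gz)'=g[C]\,gz,\qquad\text{where}\quad g[C]=gCg^{-1}+g'g^{-1}.
\]

\subsection{Equations over Laurent series}

In this subsection $N$ is connected, and $H$ is a closed subgroup with Lie algebra $\h$. For $c\in\n((t))$, we say that $N/H$ \emph{admits} $c$ if there are $C\in c+\n[[t]]$ and $z\in (N/H)(k((t)))$ with $z'=Cz$.

\begin{lemma}\label{lemma: simple pole}
Assume that $a\in\n$ has no non-zero integer eigenvalue in any representation of $N$. If $N/H$ admits $a/t$, then $\h$ contains an $N$-conjugate of $a$.
\end{lemma}
\begin{proof}
Let $z'=Cz$ with $C\in a/t+\n[[t]]$. We begin with the usual normalization (cf.\ \cite{BV83}). For $m\geq1$ and $\xi\in\n$, the element $g=\exp(t^m\xi)$ of $N(k[[t]])$ satisfies
\[
g[C]\equiv C+t^{m-1}(m-\ad a)\xi \pmod{t^m}.
\]
Since $m-\ad a$ is invertible, we can remove the coefficients of $t^0,t^1,\ldots$ from $C$ one after the other. The product of the $g$'s converges in $N(k[[t]])$, so we may assume $C=a/t$.

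By Chevalley's theorem, $N/H$ is an orbit in $\mathbb{P}(W)$ for some representation $W$. Represent $z$ by $w=\sum_{m\geq0}w_mt^m\in W[[t]]$ with $w_0\neq0$. The equation says that $tw'-aw=\lambda w$ for a scalar $\lambda$, which lies in $k[[t]]$ because $w_0\neq 0$. Multiplying $w$ by a unit $u\in k[[t]]$ with $tu'=(\lambda(0)-\lambda)u$, we may assume $\lambda\in k$. Then $aw_m=(m-\lambda)w_m$ for all $m$. If $w_m\neq0$ for some $m>0$, then $m$ is an eigenvalue of $a$ on $W\otimes W^*$, contrary to our assumption. So $z$ is a $k$-point, and $az=tz'=0$. Thus $a$ lies in the Lie algebra of the stabilizer of $z$, which is a conjugate of $H$.
\end{proof}

\begin{prop}\label{prop: local}
If $N$ is commutative or semisimple, there are $c_1,\ldots,c_r\in\n((t))$ such that $H=N$ is the only closed subgroup for which $N/H$ admits all the $c_i$.
\end{prop}
\begin{proof}
If $N$ is commutative, it is a product of copies of $\mathbb{G}_a$ and $\mathbb{G}_m$. Let $a_1,\ldots,a_r$ be the basis of $\n$ given by $1\in\operatorname{Lie}(\mathbb{G}_a)$ and $\sqrt2\in\operatorname{Lie}(\mathbb{G}_m)$ in the respective factors. In any representation, the eigenvalues of $a_i$ lie in $\sqrt{2}\,\mathbb{Z}$. So $c_i=a_i/t$ works by Lemma \ref{lemma: simple pole}.

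Now let $N$ be semisimple, with a maximal torus $T$ in a Borel subgroup $B$. Since $k$ has infinite dimension over $\mathbb{Q}$, there is an $s\in\operatorname{Lie}(T)$ with $d\chi(s)\notin\mathbb{Z}$ for every non-trivial character $\chi$ of $T$. Let $e$ be a sum of non-zero root vectors, one for each simple root. Let $f$ be a sum of non-zero lowest root vectors, one for each simple ideal of $\n$. We take
\[
c_1=\frac{s}{t},\qquad c_2=\frac{e}{t},\qquad c_3=\frac{e}{t^2}+\frac{f}{t}.
\]
Lemma \ref{lemma: simple pole} applies to $s$ and to $e$. Note that every $B$-conjugate of $e$ has a non-zero component in every simple root space. By the Bruhat decomposition, $B$ is therefore the only Borel subgroup whose Lie algebra contains $e$. Assume that $N/H$ admits $c_1,c_2,c_3$. We are free to replace $H$ by a conjugate.

\emph{The group $H$ contains a maximal torus of $N$.} Using $c_1$, we may assume $s\in\h$. Then $s$ lies in the Lie algebra of $H\cap T$. So no non-trivial character of $T$ is trivial on $H\cap T$, and $T\leq H$.

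\emph{If $e\in\h$, then $B\leq H$.} Choose a Borel subgroup $B_H$ of $H$ that contains $\exp(ke)$. It lies in a Borel subgroup of $N$, which has to be $B$. By the previous paragraph $B_H$ contains a maximal torus of $N$, and this torus is $bTb^{-1}$ for some $b\in B$. The Lie algebra of $b^{-1}B_Hb$ is stable under $T$ and contains $\operatorname{Lie}(T)$ and $b^{-1}eb$. Hence it contains all simple root spaces, and $B_H=B$.

Using $c_2$, we conclude that $N/H$ is projective.

\emph{We have $H=N$.} Let $z'=Cz$ with $C\in c_3+\n[[t]]$. As $N/H$ is projective, $z$ is a $k[[t]]$-point, and we may take $H$ to be the stabilizer of $z(0)$. As $N\to N/H$ is smooth, $z=gH$ for some $g=1+t\xi+\cdots\in N(k[[t]])$, where $\xi\in\n$. The constant point $H$ solves the equation with coefficient $g^{-1}[C]$, so $g^{-1}[C]\in\h((t))$. But
\[
g^{-1}[C]\in\frac{e}{t^2}+\frac{f+[e,\xi]}{t}+\n[[t]].
\]
Thus $e\in\h$, so that $B\leq H$, and $f+[e,\xi]\in\h$. Since $\ad e$ raises heights, $[e,\xi]$ has no component in a lowest root space. Being stable under $T$, the algebra $\h$ therefore contains the lowest root space of every simple ideal. These spaces generate $\n$ as a $B$-module, so $\h=\n$.
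\end{proof}

\subsection{Lifts and the proof of Matzat's conjecture}

Fix an algebraic group $G\leq\GL_n$, a closed normal subgroup $N$ with Lie algebra $\n$, and a morphism $\beta\colon\Gamma\to G/N$.

Springer's theorem says that, over a perfect field of dimension at most one, every homogeneous space under an algebraic group is the equivariant image of a torsor (\cite[Chapter III, \S2.4, Theorem~3]{Ser97}). It applies to $K$ by Tsen's theorem. Since $\GL_n$-torsors are trivial, every homogeneous space under $\GL_n$ over $K$ has a $K$-point.

\begin{lemma}\label{lemma: lifts}
There are a coalgebraic subgroup $U\leq\Gamma$, with fixed field $L_0$, and a $K$-subspace $V$ of $\n\otimes L_0$ that spans it over $L_0$, with the following property. For every $C\in V$ there are a lift $\phi\colon\Gamma\to G$ of $\beta$ and a $Z\in N(\Kt)$ such that
\[
Z'=CZ\qquad\text{and}\qquad\gamma(Z)=Z\phi(\gamma)\ \text{ for all }\gamma\in U.
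\]
In particular, $\beta$ has a lift.
\end{lemma}
\begin{proof}
The variety $X=\GL_n/N$ carries commuting actions of $\GL_n$ on the left and of $G/N$ on the right. Twist $X$, via $\beta$, by the torsor $P$ attached to $\ker(\beta)$. The result is a homogeneous space under $\GL_n$ over $K$, so it has a $K$-point. Such a point is a $\Gamma$-equivariant $K$-morphism $P\to X_K$. Its value at the tautological point is a $y\in X(\Kt)$ with
\[
\gamma(y)=y\beta(\gamma)\quad\text{for all }\gamma\in\Gamma.
\]

The set $\A=\{A\in\Kt^{n\times n}\mid y'=Ay\}$ is a non-empty affine subspace. It is stable under $\Gamma$: apply $\gamma$ to $y'=Ay$ and then translate on the right by the constant $\beta(\gamma)^{-1}$. So the unique linear system in reduced row echelon form that defines $\A$ has coefficients in $K$. Consequently $\A_K=\A\cap K^{n\times n}$ spans $\A$ as an affine space.

For $A\in\A_K$, choose $Y_A\in\GL_n(\Kt)$ with $Y_A'=AY_A$. The point $Y_A^{-1}y$ has derivative zero, so it lies in $X(k)$. Multiplying $Y_A$ on the right by a constant matrix, we arrange that $y=Y_AN$. Then
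\[
Y_A\phi_{Y_A}(\gamma)N=\gamma(y)=Y_AN\beta(\gamma),
\]
which shows that $\phi_{Y_A}$ takes values in $G$ and lifts $\beta$.

Fix $A_0\in\A_K$ and put $Y=Y_{A_0}$, $U=\ker(\phi_Y)$ and $V=Y^{-1}(\A_K-A_0)Y$. The entries of $Y$ lie in $L_0$. The stabilizer of $y$ is $YNY^{-1}$, so $\A=A_0+Y(\n\otimes\Kt)Y^{-1}$. Hence $V$ lies in $\n\otimes L_0$ and spans it. Given $C=Y^{-1}(A-A_0)Y\in V$, take $\phi=\phi_{Y_A}$ and $Z=Y^{-1}Y_A$. Then $Z\in N(\Kt)$ because $Y_AN=YN$, and the two required identities are immediate.
\end{proof}

\begin{prop}\label{prop: connected}
Assume that $N$ is connected, and commutative or semisimple. For every large $M\leq\Gamma$ there is a lift $\phi$ of $\beta$ with $N\leq\phi(M)$.
\end{prop}
\begin{proof}
Let $U$ and $V$ be as in Lemma \ref{lemma: lifts}. We may assume $M\leq U$, so that the fixed field $L$ of $M$ contains $L_0$. Take $c_1,\ldots,c_r$ from Proposition \ref{prop: local}. By Lemma \ref{lemma: places}, choose distinct places $p_1,\ldots,p_r$ with embeddings $\iota_i\colon L\to K_{p_i}\simeq k((t))$.

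Let $v_1,\ldots,v_d\in V$ be a basis of $\n\otimes L$ and write $c_i=\sum_jb_{ij}\iota_i(v_j)$ with $b_{ij}\in K_{p_i}$. By weak approximation, there are $b_j\in K$ so close to $b_{ij}$ at each $p_i$ that $C=\sum_jb_jv_j\in V$ satisfies
\[
\iota_i(C)\in c_i+\n[[t]]\quad\text{for }i=1,\ldots,r.
\]
Let $\phi$ and $Z$ be attached to $C$ by Lemma \ref{lemma: lifts}, and set $H=\phi(M)$. Since $\gamma(Z)=Z\phi(\gamma)$ for $\gamma\in M$, the group $H$ lies in $N$, and the point $z=ZH$ of $N/H$ is fixed by $M$. So $z\in(N/H)(L)$, and $z'=Cz$. Applying $\iota_i$ shows that $N/H$ admits $c_i$ for every $i$. Therefore $H=N$.
\end{proof}

We use the Riemann existence theorem in the following form (\cite[Exp.~XIII, Cor.~2.12]{SGA1}). Let $S$ be a finite set of places of $K$ and let $p_0\in S$. The Galois group $\Pi_S$ of the maximal algebraic extension of $K$ unramified outside $S$ is a free profinite group. It has a finite basis that includes, for each $p\in S\smallsetminus\{p_0\}$, its own member $\sigma_p$ generating an inertia group over $p$.

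\begin{prop}\label{prop: finite}
Assume that $N$ is finite. For every large $M\leq\Gamma$ there is a lift $\phi$ of $\beta$ with $N\leq\phi(M)$.
\end{prop}
\begin{proof}
Let $\phi_0$ be any lift (Lemma \ref{lemma: lifts}). We may assume $M\leq\ker(\phi_0)$. Let $L$ be the fixed field of $M$. Conjugation through $\phi_0$ gives a morphism $\psi$ from $\Gamma$ to the finite group $\Aut(N)$. It cuts out a finite Galois extension of $K$, which is unramified outside some non-empty finite set $S_0$. Choose distinct places $p_\nu\notin S_0$, one for each $\nu\in N$, as in Lemma \ref{lemma: places}. Let $S$ consist of $S_0$ and the $p_\nu$, and take $p_0\in S_0$. We may view $\psi$ as a homomorphism on $\Pi_S$, and $\psi(\sigma_{p_\nu})=1$. Define
\[
(c,\psi)\colon\Pi_S\to N\rtimes\Aut(N)
\]
by $\sigma_{p_\nu}\mapsto(\nu,1)$, and by $\sigma\mapsto(1,\psi(\sigma))$ for the other members $\sigma$ of the basis. This homomorphism factors through $\Gal(E/K)$ for a finite Galois extension $E/K$, so we may view it as a morphism on $\Gamma$. It satisfies
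\[
c(\gamma_1\gamma_2)=c(\gamma_1)\,\phi_0(\gamma_1)c(\gamma_2)\phi_0(\gamma_1)^{-1}.
\]
Hence $\phi(\gamma)=c(\gamma)\phi_0(\gamma)$ is a morphism of groups, and it lifts $\beta$.

The image of $M$ in $\Gal(E/K)$ is a normal subgroup with fixed field $E\cap L$. This Galois extension of $K$ embeds into $K_{p_\nu}$, so it is unramified at $p_\nu$. Thus some $\gamma\in M$ acts on $E$ as $\sigma_{p_\nu}$ does, and $\phi(\gamma)=c(\gamma)=\nu$.
\end{proof}

It remains to put the pieces together.

\begin{theo}\label{theo: main}
Let $K$ be a function field in one variable over an algebraically closed field $k$ of characteristic zero. For any non-zero $k$-derivation of $K$, the absolute differential Galois group $\Gamma$ is a free proalgebraic group on a set with $|K|$ elements.
\end{theo}
\begin{proof}
We know that $|K|=\kappa$ and that $\Gamma$ has rank at most $\kappa$. By Proposition \ref{prop: criterion}, it suffices to verify the lifting property. Given $G,N,\beta,M$, let $R$ be the radical of the identity component $N^\circ$, and consider the finite series
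\[
N\geq N^\circ\geq R\geq[R,R]\geq\cdots\geq1,
\]
which ends with the derived series of $R$. Call its terms $N_0,\ldots,N_\ell$. They are normal in $G$, and each $N_{i-1}/N_i$ is finite, connected semisimple or connected commutative. Starting from $\phi_0=\beta$, Propositions \ref{prop: connected} and \ref{prop: finite} give successive lifts $\phi_i\colon\Gamma\to G/N_i$ of $\phi_{i-1}$ with $N_{i-1}/N_i\leq\phi_i(M)$. By induction on $i$ we have $N/N_i\leq\phi_i(M)$. So $\phi_\ell$ is the required lift.
\end{proof}

\appendix
\section{Subgroups of finite index}

The subgroup theorem of \cite{Wib23} was not needed above, but it too has a short proof. We replace wreath products by induced representations, a familiar device for proalgebraic completions (cf.\ \cite{BLMM02}). Here $k$ is algebraically closed of any characteristic.

\begin{theo}[Wibmer]
Let $\Gamma$ be the free proalgebraic group on $X$, and let $H$ be a closed subgroup such that $H\backslash\Gamma$ is a finite scheme of degree $n$. Then $H$ is free on a set of cardinality $1+n(|X|-1)$, which is $|X|$ if $X$ is infinite.
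\end{theo}
\begin{proof}
The group $\Gamma$ is reduced, and the abstract free group $F$ on $X$ has dense image in it (\cite[Theorem 2.17 and Remark 2.20]{Wib20}). As $k[H\backslash\Gamma]\subseteq k[\Gamma]$, the scheme $H\backslash\Gamma$ consists of $n$ reduced points, and the fibres over them are open. So the preimage $E\leq F$ of $H(k)$ has index $n$ and dense image in $H$. By Schreier's theorem for abstract groups, there is a right transversal $T$ of $E$ in $F$ such that the non-trivial elements $tx(\overline{tx})^{-1}$ with $t\in T$, $x\in X$ form a basis $\mathcal B$ of $E$ of the stated cardinality. The bar denotes the representative in $T$.

The kernel $U_0\leq H$ of the action on $H\backslash\Gamma$ is coalgebraic in $\Gamma$. If $U\leq U_0$ is coalgebraic in $\Gamma$, then almost all $x$ map into $U$, and for these $tx(\overline{tx})^{-1}=txt^{-1}$ maps into $U$ as well. Every coalgebraic subgroup of $H$ contains such a $U$ (\cite[Lemma 2.7]{Wib20}), so $\mathcal B\to H(k)$ converges to $1$.

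Let $\varphi\colon \mathcal B\to G(k)$ converge to $1$. By density, $\varphi$ has at most one extension to $H$. Passing to the limit, it therefore suffices to extend $\varphi$ when $G\leq\GL(W)$ is algebraic. Then $\varphi$ has finite support and makes $W$ an $E$-module. Almost all $x$ act trivially on the induced $F$-module $\bigoplus_{t\in T}t^{-1}\otimes W$, because for almost all $x$ each $txt^{-1}$ lies in $\mathcal B$ and acts trivially on $W$. So the induced module is a representation of $\Gamma$. By density of $E$, the group $H$ stabilizes $1\otimes W$ and acts on it through $G$. This is the required extension.
\end{proof}

\end{document}
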